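\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{pkt}[Theorem]{}

\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Eig}{{\rm Eig}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\U}{{\rm U}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\diag}{{\rm diag}}

\title[Maximal automorphisms and rational points of the ball]{Maximal automorphisms of Calabi-Yau manifolds and rational points of the ball}
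\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an automorphism $\alpha$ of a Calabi-Yau 3-manifold $X$ extends to all small deformations and differs from $\pm\id$ on $H^3(X,\C)$. Rohde proved that $\alpha$ then has order 3, 4 or 6 on $H^3(X,\C)$, that the Hodge bundle $F^2$ is constant, that maximally unipotent monodromy is impossible, and that the periods lie in a complex ball and the $CM$ fibers are dense. We give a short proof. The orders are read off from the fact that $\alpha+\alpha^{-1}$ is an integer. The $CM$ fibers come from the points of the ball with coordinates in $\Q(i)$ or $\Q(\sqrt{-3})$. No theorem on Shimura varieties is needed.
\end{abstract}

\maketitle

\section*{Introduction}

String theory draws attention to two properties of Calabi-Yau 3-manifolds. Degenerations with maximally unipotent monodromy enter the mirror conjecture of \cite{Mor}, and complex multiplication ($CM$) is related to rational conformal field theories in \cite{GV}. Rohde \cite{Ro} discovered that a single automorphism can exclude the first property and force the second on a dense set of deformations. It suffices that the automorphism be maximal, which means that it extends to all small deformations, and that it differ from $\pm\id$ on the third cohomology. He also determined the possible actions of maximal automorphisms on the third cohomology. We reprove these results in full, as Theorems \ref{main} and \ref{group}. His examples are not discussed here.

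The proof in \cite{Ro} has two arithmetic parts, and we replace both. For the classification it uses Borcea's result \cite{Bc} on endomorphisms of simple Hodge structures, a lemma on roots of unity, Galois conjugation of eigenspaces, and a discussion of the prime orders and of the orders 8, 9 and 12. We only observe that $\alpha+\alpha^{-1}$ is a scalar which preserves a lattice. For the $CM$ fibers it constructs a Shimura datum, invokes the density of $CM$ points for Shimura data (\cite{JCR}, Theorem 1.7.2), and passes from the adjoint group back to the Hodge group. We only observe that the Hodge decomposition is defined over the imaginary quadratic field $K=\Q(\alpha)$ as soon as $H^{3,0}$ is. The density of the $CM$ fibers is then the density of $K$ in $\C$.

The two geometric ideas are Rohde's and are kept in shortened form: one differentiates the eigenvalue equation of the holomorphic 3-form (\cite{Ro}, Remark 2.8), and one continues $F^2$ analytically and uses the parity of a rank (\cite{Ro}, Theorem 2.5 and 2.6). The two replacements have classical models. The first is the argument behind the crystallographic restriction. The second is familiar for Picard modular surfaces (see \cite{Hol}), and it is close to the treatment of attractor points of Dolgachev's Calabi-Yau varieties by Lam and Tripathy \cite{LT}.

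Among later accounts, Garbagnati and van Geemen (\cite{GvG}, Section 3.2) explain the absence of maximally unipotent monodromy in Rohde's examples by the order of the Picard-Fuchs equation, and refer to Shimura varieties for the $CM$ points. Cattaneo and Garbagnati (\cite{CG}, Section 2.1) quote the classification and the monodromy statement from \cite{Ro}. Our numbering of statements from \cite{Ro} follows the arXiv version.

\tableofcontents

\section{The eigenvalue of a maximal automorphism}

Throughout, $X$ is a Calabi-Yau 3-manifold, that is, a compact K\"ahler threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. We write $\sX\to B$ for its Kuranishi family and put
$$V=H^3(X,\Q)\quad\mbox{and}\quad n=h^{2,1}(X).$$
The base $B$ is a germ, represented by a small contractible neighborhood of the point $0$ with $\sX_0=X$. Thus all $H^3(\sX_b,\Q)$ are identified with $V$. We denote the Hodge decomposition of $\sX_b$ by $V_\C=\bigoplus H^{p,q}_b$ and put $F^2_b=H^{3,0}_b\oplus H^{2,1}_b$, so that
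$$V_\C=F^2_b\oplus\overline{F^2_b}.$$

An automorphism $\alpha$ of $X$ is \emph{maximal} if it extends to an automorphism of $\sX$ over $B$. The extension acts on the constant local system $V$. Hence it induces the same map $V\to V$ for all fibers, and we call this map $\alpha$ as well. It preserves the cup product, the lattice $H^3(X,\Z)/{\rm torsion}$ and all $H^{p,q}_b$.

\begin{pkt}\label{facts}
We use the following standard facts (see \cite{Voi}, Chapters 6, 9 and 10, and for (a) also \cite{Ti}, \cite{To}, \cite{BG}).
\begin{enumerate}
\item[(a)] The base $B$ is smooth of dimension $n$. Let $\omega:B\to V_\C$ be a holomorphic map such that $\omega(b)$ spans $H^{3,0}_b$. In coordinates on $B$, the vectors
$$\omega(b),\ \partial_1\omega(b),\ \ldots,\ \partial_n\omega(b)$$
form a basis of $F^2_b$ for each $b$.
\item[(b)] Let $Q$ be the cup product on $V$. The Hodge decomposition is orthogonal for the Hermitian form $H(u,v)=iQ(u,\bar v)$, which is positive definite on $H^{3,0}_b$ and negative definite on $H^{2,1}_b$.
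\item[(c)] In any holomorphic family of Calabi-Yau 3-manifolds $F^2$ varies holomorphically. Near a fiber isomorphic to $X$ the family is a pullback of $\sX\to B$.
\end{enumerate}
\end{pkt}

\begin{lemma}\label{key}
For each maximal automorphism $\alpha$ there is a root of unity $\eta$ of order $1$, $2$, $3$, $4$ or $6$ such that $\alpha$ acts by $\eta$ on $F^2_b$ and by $\bar\eta$ on $\overline{F^2_b}$ for all $b\in B$.
\end{lemma}

\begin{proof}
We have $\alpha\omega(b)=\eta(b)\omega(b)$, where $\eta(b)$ is a continuous function with values in the finite set of eigenvalues of $\alpha$. So it is a constant $\eta$. Differentiating gives $\alpha\,\partial_j\omega=\eta\,\partial_j\omega$. By \ref{facts}(a), $\alpha$ acts by $\eta$ on $F^2_b$, and being real it acts by $\bar\eta$ on $\overline{F^2_b}$.

Since $\alpha$ preserves $H$ and $H(\omega,\omega)>0$, we have $|\eta|=1$. Therefore
$$\alpha+\alpha^{-1}=(\eta+\bar\eta)\cdot\id$$
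on both summands of $V_\C$. The left side maps the lattice into itself. Hence $\eta+\bar\eta$ is an integer, necessarily one of $2,-2,-1,0,1$. These values give $\eta$ the orders $1,2,3,4,6$.
\end{proof}

\begin{corollary}\label{const}
If $\alpha\neq\pm\id$ on $V$, then $\eta$ has order $3$, $4$ or $6$, and for all $b\in B$
$$F^2_b=\Eig(\alpha,\eta)\quad\mbox{and}\quad\overline{F^2_b}=\Eig(\alpha,\bar\eta).$$
\end{corollary}

\begin{proof}
If $\eta=\pm1$, then $\alpha=\pm\id$. Otherwise $\eta\neq\bar\eta$, so $F^2_b\oplus\overline{F^2_b}$ is the eigenspace decomposition of $\alpha$.
\end{proof}

\begin{remark}
We did not assume that $\alpha$ has finite order. In \cite{Ro}, Lemma 4.2, the fact that $\eta$ is a root of unity is inferred from $\eta$ being algebraic of absolute value 1. As $(3+4i)/5$ shows, this step needs a further argument. For maximal automorphisms the integrality of $\eta+\bar\eta$ provides one.
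\end{remark}

\section{Monodromy of families with constant $F^2$}

In this section no automorphism is involved. Let $\sY\to\sZ$ be a holomorphic family of Calabi-Yau 3-manifolds over a connected complex manifold, with $\sY_z=X$, and let $\rho:\pi_1(\sZ,z)\to\GL(V)$ be its monodromy representation. We do not require $\sZ$ to be Hausdorff or second countable. So all maximal families of \cite{Ro}, which are the families locally isomorphic to Kuranishi families, are included.

Maximally unipotent monodromy (\cite{Mor}, Definition 3) requires, among other things, unipotent elements $T_1,\ldots,T_k$ of the monodromy group and real numbers $a_j>0$ such that
\begin{equation}\label{mum}
N=\sum a_j\log T_j\quad\mbox{satisfies}\quad\dim{\rm Im}(N^3)=1.
\end{equation}

\begin{proposition}\label{mono}
Assume that $F^2_b=E$ is independent of $b\in B$. Then the bundle $F^2$ of $\sY\to\sZ$ is constant under parallel transport, the monodromy preserves $E$ and $\bar E$, and the family does not have maximally unipotent monodromy.
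\end{proposition}

\begin{proof}
On the universal cover of $\sZ$, the bundle $F^2$ is a holomorphic, $\rho$-equivariant map to the Grassmannian of $V_\C$. By \ref{facts}(c) this map has the constant value $E$ on a nonempty open set. By the identity theorem, applied chart by chart, it has the value $E$ everywhere. Equivariance now says that the monodromy preserves $E$. As it is real, it also preserves $\bar E$.

Each $\log T_j$ is a rational polynomial in $T_j$. So any $N$ as in \eqref{mum} is real and preserves $E$. Then ${\rm Im}(N^3)=N^3E\oplus\overline{N^3E}$ has even dimension, which is a contradiction.
\end{proof}

\section{Rational points of the ball and complex multiplication}

A Hodge structure on $V$ is given by the homomorphism $h:S^1\to\GL(V_\R)$ for which $h(s)$ acts by $s^{p-q}$ on $H^{p,q}$. Its Hodge group is the smallest $\Q$-algebraic subgroup of $\GL(V)$ whose real points contain $h(S^1)$. This group is connected, and the Hodge structure has $CM$ if the group is a torus.

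In this section $\alpha\neq\pm\id$ is the action of a maximal automorphism on $V$, and
$$E=\Eig(\alpha,\eta)\quad\mbox{and}\quad K=\Q(\eta).$$
By Corollary \ref{const}, $E=F^2_b$ for all $b$, and $K$ is $\Q(i)$ or $\Q(\sqrt{-3})$. As the kernel of $\alpha-\eta$, the space $E$ is defined over $K$.

\begin{pkt}\label{ball}
By \ref{facts}(b), $E$ is $Q$-isotropic and $H$ has signature $(1,n)$ on $E$. So the $H$-positive lines in $E$ form a complex ball $\B_n\subset\bP(E)$. The formulas
\begin{equation}\label{hs}
H^{3,0}=\ell,\quad H^{2,1}=\{v\in E\mid Q(v,\bar\ell)=0\},\quad H^{1,2}=\overline{H^{2,1}},\quad H^{0,3}=\bar\ell
\end{equation}
identify the points $\ell\in\B_n$ with the $Q$-polarized Hodge structures on $V$ having $h^{3,0}=1$ and $F^2=E$. Thus $\B_n$ is the period domain, and the period map is
$$p:B\to\B_n,\quad b\mapsto[\omega(b)].$$
Since $\omega,\partial_1\omega,\ldots,\partial_n\omega$ is a basis of $E$ at every point, $p$ is a local biholomorphism.
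\end{pkt}

\begin{Theorem}\label{cm}
Every $K$-rational point of $\B_n$ has $CM$. The $CM$ points are dense in $\B_n$, and the $CM$ fibers are dense in the Kuranishi family.
\end{Theorem}

\begin{proof}
Let $\ell$ be defined over $K$. Then all four spaces in \eqref{hs} are defined over $K$. Hence so is the torus $T\subset\GL(V_\C)$ of the maps which act by a scalar on each of them. Complex conjugation permutes the four spaces and generates ${\rm Gal}(K/\Q)$, so $T$ is defined over $\Q$. Since $T$ contains $h(S^1)$, the Hodge group is a connected subgroup of $T$, and thus a torus.

As $K$ is dense in $\C$, the $K$-rational points are dense in $\bP(E)$. Their preimage under the open map $p$ is dense in $B$.
\end{proof}

\begin{pkt}\label{shimura}
It is also stated in \cite{Ro} that the ball comes from a Shimura datum. We have not used this, but it is quickly checked. Let $G$ be the centralizer of $\alpha$ in $\Sp(V,Q)$. A real map commutes with $\alpha$ exactly when it preserves $E$, and it is then determined by its restriction to $E$. Since $E$ and $\bar E$ are $Q$-isotropic, it preserves $Q$ exactly when this restriction preserves $H$. Thus $G(\R)=\U(E,H)\cong\U(1,n)$.

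The homomorphism belonging to $\ell\in\B_n$ is $h(s)=\diag(s^3,s,\ldots,s)$ on $E=\ell\oplus\ell^\perp$. As $\U(1,n)$ is transitive on $\B_n$, these homomorphisms form one conjugacy class. For $n=0$ it is a point. For $n\geq1$, the eigenvalues of $h(s)$ on ${\rm Lie}(G)_\C={\rm End}(E)$ are $s^2,1,s^{-2}$, conjugation by $h(i)=\diag(-i,i,\ldots,i)$ is a Cartan involution, and $G^{\ad}_\R=\PU(1,n)$ is simple and not compact. These are the axioms of \cite{De}, 2.1.1, for $(G^{\ad},\B_n)$.
\end{pkt}

\section{The theorems of Rohde}

We can now collect \cite{Ro}, Theorem 4.4, together with the statements on arbitrary maximal families and on the period domain.

\begin{Theorem}\label{main}
Let $\alpha$ be a maximal automorphism of a Calabi-Yau 3-manifold $X$ whose action on $H^3(X,\C)$ is not $\pm\id$.
\begin{enumerate}
\item There is a root of unity $\eta$ of order $3$, $4$ or $6$ such that $F^2(H^3(X,\C))$ and its conjugate are the eigenspaces of $\alpha$ for $\eta$ and $\bar\eta$.
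\item The bundle $F^2$ is constant in the Kuranishi family, and in every family over a connected complex manifold with $X$ as a fiber. None of these families, and in particular no maximal one, has maximally unipotent monodromy.
\item The period map of the Kuranishi family is a local biholomorphism to a complex ball of dimension $h^{2,1}(X)$, which is given by a Shimura datum.
\item The $CM$ points are dense in this ball, and the $CM$ fibers are dense in the Kuranishi family.
\end{enumerate}
\end{Theorem}

\begin{proof}
Corollary \ref{const} gives (1) and the hypothesis of Proposition \ref{mono}, which gives (2). Part (3) is \ref{ball} and \ref{shimura}, and part (4) is Theorem \ref{cm}.
\end{proof}

The classification (\cite{Ro}, Theorem 4.7) needs only Lemma \ref{key}.

\begin{Theorem}\label{group}
The maximal automorphisms of any Calabi-Yau 3-manifold $X$, taken modulo those which act trivially on $H^3(X,\C)$, form a cyclic group of order $1$, $2$, $3$, $4$ or $6$.
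\end{Theorem}

\begin{proof}
By Lemma \ref{key}, the character $\alpha\mapsto\eta$ embeds this quotient into the cyclic group of 12th roots of unity, and a generator of the image has order 1, 2, 3, 4 or 6.
\end{proof}

\begin{thebibliography}{GvG}

\bibitem[Bc]{Bc} C. Borcea, \emph{Calabi-Yau threefolds and complex multiplication}, in: Essays on mirror manifolds, International Press, 1992, 489--502.

\bibitem[BG]{BG} R. Bryant, P. Griffiths, \emph{Some observations on the infinitesimal period relations for regular threefolds with trivial canonical bundle}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 77--102.

\bibitem[CG]{CG} A. Cattaneo, A. Garbagnati, \emph{Calabi-Yau 3-folds of Borcea-Voisin type and elliptic fibrations}, arXiv:1312.3481.

\bibitem[De]{De} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2, AMS, 1979, 247--289.

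\bibitem[GvG]{GvG} A. Garbagnati, B. van Geemen, \emph{Examples of Calabi-Yau threefolds parametrised by Shimura varieties}, arXiv:1005.0478.

\bibitem[GV]{GV} S. Gukov, C. Vafa, \emph{Rational conformal field theories and complex multiplication}, Comm. Math. Phys. 246 (2004), 181--210.

\bibitem[Hol]{Hol} R.-P. Holzapfel, \emph{The ball and some Hilbert problems}, Birkh\"auser, 1995.

\bibitem[LT]{LT} Y. H. J. Lam, A. Tripathy, \emph{Attractors are not algebraic}, arXiv:2009.12650.

\bibitem[Mor]{Mor} D. R. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993), 243--271.

\bibitem[Ro1]{JCR} J. C. Rohde, \emph{Cyclic coverings, Calabi-Yau manifolds and complex multiplication}, Lecture Notes in Math. 1975, Springer, 2009.

\bibitem[Ro2]{Ro} J. C. Rohde, \emph{Maximal automorphisms of Calabi-Yau manifolds versus maximally unipotent monodromy}, Manuscripta Math. 131 (2010), 459--474; arXiv:0902.4592.

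\bibitem[Ti]{Ti} G. Tian, \emph{Smoothness of the universal deformation space of compact Calabi-Yau manifolds and its Petersson-Weil metric}, in: Mathematical aspects of string theory, World Scientific, 1987, 629--646.

\bibitem[To]{To} A. Todorov, \emph{The Weil-Petersson geometry of the moduli space of $SU(n\geq3)$ (Calabi-Yau) manifolds I}, Comm. Math. Phys. 126 (1989), 325--346.

\bibitem[Voi]{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
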